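\documentclass[preprint,12pt]{elsarticle}
\usepackage{amssymb,amsmath,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{exam}{Example}
\newproof{proof}{Proof}
\numberwithin{equation}{section}
\newcommand{\D}{\mathbb{D}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{Nm}

\begin{document}
\begin{frontmatter}
\title{An existence theorem for association schemes with a Latin square type relation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The eigenmatrix of an amorphic association scheme of Latin square type is built from an identity matrix. The orthogonality relations allow this matrix to be replaced by any weighted orthogonal matrix with row sums one, which gives a family of parameter sets on $n^2$ vertices. We prove that such a family is realized by association schemes for all sufficiently large powers $n$ of two if and only if its valencies, multiplicities, and intersection numbers are integers for all such $n$. The schemes are primitive. As a consequence, the fusions of any real table algebra with rational parameters are reproduced exactly in a primitive association scheme with three more classes.
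\end{abstract}

\begin{keyword}
association schemes, Latin square type, amorphic, fusion schemes, asymptotic existence, table algebras

\textit{AMS subject classification:} 05E30
\end{keyword}
\end{frontmatter}

\section{Introduction}

An association scheme is amorphic if each partition of its non-trivial relations defines a fusion scheme. With at least three classes, this happens precisely when the relations are strongly regular and all of Latin square type, or all of negative Latin square type \cite{GIK,IMY}. In the first case existence is well understood: if $n$ is a prime power, then all admissible valencies on $n^2$ vertices are obtained by grouping the parallel classes of an affine plane. See \cite{vDM} for a survey.

Much less is known about the schemes that are close to amorphic. Van Dam, Koolen, and Xiong \cite{DKX} showed that a scheme is amorphic if enough pairs of relations fuse, or if all relations but one are of (negative) Latin square type; see \cite{X} for fusing triples. In \cite{DKX2} they constructed schemes in which all relations but two are of Latin square type. Other non-amorphic schemes come from cyclotomy \cite{vD,FWX,IM} and from bent functions \cite{WWF}. Each of these constructions starts from a special geometric or arithmetic object, and the eigenmatrix is then computed. The characterizations in \cite{DKX}, by contrast, use only the algebra of the parameters. This leaves open whether actual schemes obey further restrictions.

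In this paper we prescribe the eigenmatrix and then construct the scheme. Let $\tau=(\tau_1,\dots,\tau_d)$ and $\sigma=(\sigma_1,\dots,\sigma_d)$ be positive real vectors with $\sum_i\tau_i<1$, and let $U$ be a real $d\times d$ matrix such that
\begin{equation}\label{eq:U}
U\one=\one,\qquad U^\top\diag(\sigma)\,U=\diag(\tau).
\end{equation}
Put $t_i=\tau_in$ and $t=t_1+\dots+t_d$, and let
\begin{equation}\label{eq:P}
P(n)={\small\begin{bmatrix}
1&t_1(n-1)&\cdots&t_d(n-1)&(n+1-t)(n-1)\\
1&nU_{11}-t_1&\cdots&nU_{1d}-t_d&t-n-1\\
\vdots&\vdots&&\vdots&\vdots\\
1&nU_{d1}-t_1&\cdots&nU_{dd}-t_d&t-n-1\\
1&-t_1&\cdots&-t_d&t-1
\end{bmatrix}}.
\end{equation}
The conditions \eqref{eq:U} are the orthogonality relations for $P(n)$, with multiplicities $\sigma_jn(n-1)$ for $j\le d$. The last relation is of Latin square type, and its eigenvalue $t-1$ occurs on a single idempotent. Conversely, any scheme with a connected relation of this kind has an eigenmatrix of this form (Section~\ref{sec:P}). The amorphic schemes of Latin square type have $U=I$, and the schemes in \cite[Section~5]{DKX2} are also of this form.

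Our main result, Theorem~\ref{thm:main}, is that \emph{$P(n)$ is the eigenmatrix of an association scheme for all sufficiently large powers $n$ of two if and only if its valencies, multiplicities, and intersection numbers are integers for all such $n$.} Write $\D=\Z[\frac12]$ for the ring of dyadic rationals. The integrality condition then says that $\tau$ and $\sigma$ are dyadic, and that the $\D$-span of the columns of $U$ is closed under entrywise multiplication. The latter is automatic if $U\in GL_d(\D)$.

\begin{exam}\label{ex:orth}
Let $U$ be any orthogonal matrix over $\D$ with row sums one, and let all $\tau_i$ and $\sigma_j$ be equal to the same dyadic number below $1/d$. Then the schemes exist. For $d\ge5$ these matrices are dense among all real orthogonal matrices with row sums one (Corollary~\ref{cor:dense}).
\end{exam}

\begin{exam}
Let $0<u<1<u'$ be dyadic, let $U$ have rows $(u,1-u)$ and $(u',1-u')$, and let $\sigma$ be a small dyadic multiple of $(u'(u'-1),u(1-u))$. Again the schemes exist, although $U$ need not be invertible over $\D$. Using $U\oplus I$, we get primitive schemes with any number of classes from three on, in which exactly two relations are not strongly regular and all others are of Latin square type; cf.\ \cite[Theorem~5.1]{DKX2}.
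\end{exam}

\begin{exam}\label{ex:nofuse}
Let $\tau=\frac18(2,1,1,1)$, $\sigma=\frac18(1,1,1,2)$, and
\[U={\small\begin{bmatrix}1&0&1/2&-1/2\\1&0&-1/2&1/2\\0&1&0&0\\0&0&1/2&1/2\end{bmatrix}}\in GL_4(\D).\]
In the resulting $5$-class schemes the first two relations are of Latin square type. They do not fuse, because adding the first two columns leaves all rows distinct. This answers a question in \cite[Section~8]{DKX}. (For negative Latin square type, an example can be read off from \cite[Section~6.1]{DKX2}.)
\end{exam}

The theorem is of the same kind as the asymptotic existence theorems of Wilson \cite{Wilson} for graph decompositions and of Seberry \cite{Seb} for Hadamard matrices. Its proof extends the construction of strongly regular graphs by Wallis \cite{Wal}, Fon-Der-Flaass \cite{FDF}, and Muzychuk \cite{Muz}. There the vertices of a (partial) linear space are replaced by affine designs, and each line through a vertex uses its own parallel class. We replace the lines by sparse matrices with a prescribed spectrum, and most of the work goes into constructing these.

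The paper is organized as follows. In Section~\ref{sec:pre} we restate the problem in terms of a single matrix with vector entries. In Section~\ref{sec:dyadic} we find a matrix with the right spectrum and with dyadic entries. In Section~\ref{sec:seeds} we give it the right entries, and in Section~\ref{sec:cliques} we account for the eigenvectors that are still missing. Section~\ref{sec:main} contains the main result, and Section~\ref{sec:fusions} its consequences for fusions and table algebras. We end with some problems in Section~\ref{sec:final}.

\section{Preliminaries}\label{sec:pre}

\subsection{Association schemes and fusions}

All schemes are symmetric, and we use the standard notation of \cite{BBIT}. A scheme has relations $A_0=I,A_1,A_2,\dots$, idempotents $E_0,E_1,\dots$, valencies $k_i$, intersection numbers $p_{ik}^h$, and eigenmatrix $P$, where $A_iE_j=P_{ji}E_j$. The \emph{principal part} of $P$ consists of the entries with $i,j\ne0$. A scheme is \emph{primitive} if all its non-trivial relations are connected.

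By the Bannai--Muzychuk criterion \cite[Lemma~2.48]{BBIT}, a partition of the non-trivial relations defines a fusion scheme if and only if the following holds: after the columns in each part are added, the principal part has as many distinct rows as there are parts.

\subsection{The matrices $P(n)$}\label{sec:P}

Suppose that $A_{d+1}$ is a relation of Latin square type in a $(d+1)$-class scheme on $n^2$ vertices. Let its valency be $(n+1-t)(n-1)$ with $t<n$, and suppose that its eigenvalue $t-1$ occurs only on $E_{d+1}$. Then $E_{d+1}$ is a combination of $I$, $J$, and $A_{d+1}$, so $P_{d+1,i}/k_i$ is the same for $i=1,\dots,d$. This ratio must be $-1/(n-1)$. Hence the eigenmatrix has the form \eqref{eq:P}, and the orthogonality relations give \eqref{eq:U}.

From now on we fix $\tau,\sigma,U$ satisfying \eqref{eq:U}. The intersection numbers of $P(n)$ are the structure constants of its columns under entrywise multiplication.

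\begin{lemma}\label{lem:feasible}
Suppose that the valencies, multiplicities, and intersection numbers of $P(n)$ are integers for all sufficiently large powers $n$ of two. Then
\begin{itemize}
\item[$(\ast)$] $\tau$ and $\sigma$ are dyadic, and the $\D$-span of the columns of $U$ is closed under entrywise multiplication.
\end{itemize}
\end{lemma}

\begin{proof}
The numbers $\tau_in(n-1)$ and $\sigma_jn(n-1)$ are integers for two consecutive powers of two. Since $n-1$ and $2n-1$ are coprime, $\tau_i$ and $\sigma_j$ are dyadic. Identify the relations with the columns of $P(n)$. Then $B_i=(A_i+t_iI-\tau_iJ)/n$ is column $i$ of $U$, bordered by two zeros. As $U$ is invertible, we can write $B_iB_k=\sum_hc_{ik}^hB_h$. Expanding $A_iA_k$ gives
\[p_{ik}^h-p_{ik}^{d+1}=nc_{ik}^h-t_k\delta_{hi}-t_i\delta_{hk}\qquad(1\le h,i,k\le d),\]
so the $c_{ik}^h$ are dyadic.
\end{proof}

\subsection{Vector matrices}

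Put $\tau_{d+1}=\sigma_{d+1}=1-\sum_{i\le d}\tau_i$. Let $e_1,\dots,e_d$ be the unit vectors of $\R^d$, let $u_1,\dots,u_d$ be the rows of $U$ (as column vectors), and let $e_{d+1}=u_{d+1}=0$. Define
\[s_i=e_i-\tau,\qquad \theta_j=u_j-\tau\qquad(1\le i,j\le d+1),\]
and let $S=\{s_i\}$ and $\Theta=\{\theta_j\}$. Both sets are affinely independent, and $s_{d+1}=\theta_{d+1}$. With $G=\diag(\tau)-\tau\tau^\top$, it follows from \eqref{eq:U} that $\sum_j\sigma_j=1$ and
\begin{equation}\label{eq:moments}
\sum_i\tau_is_i=\sum_j\sigma_j\theta_j=0,\qquad \sum_i\tau_is_is_i^\top=\sum_j\sigma_j\theta_j\theta_j^\top=G.
\end{equation}

A \emph{vector matrix} $\Phi$ is a symmetric matrix with entries in $\R^d$, that is, a $d$-tuple of real symmetric matrices $\Phi_i$. A real vector $\xi$ is an eigenvector for $\theta\in\R^d$ if $\Phi_i\xi=\theta(i)\xi$ for all $i$. We say that $\Phi$ has \emph{spectrum in $\Theta$} (on a given subspace) if the (sub)space is spanned by eigenvectors for elements of $\Theta$.

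Suppose that $\Phi$ has spectrum in $\Theta$, say $\Phi=\sum_j\theta_jE_j$ with orthogonal projections $E_j$ that sum to $I$. If $\Phi(x,x)=0$, then $E_j(x,x)=\sigma_j$ by affine independence, and so
\begin{equation}\label{eq:row}
\sum_{x'}\Phi(x,x')\Phi(x,x')^\top=G.
\end{equation}

\begin{lemma}\label{lem:reduction}
Let $\Phi$ be a vector matrix of order $n^2$, $n>1$, with all entries in $S$, constant diagonal $s_{d+1}$, and spectrum in $n\Theta$. If $\one$ is an eigenvector for $n\theta_{d+1}$, then $P(n)$ is the eigenmatrix of an association scheme.
\end{lemma}

\begin{proof}
The matrices $A_i=\Phi_i+\tau_iJ$, $1\le i\le d$, are $01$-matrices with disjoint supports and zero diagonal. Let $A_{d+1}=J-I-\sum_{i\le d}A_i$. Then $I,A_1,\dots,A_{d+1}$ have a common basis of eigenvectors, and each of these eigenvectors gives a row of $P(n)$. So these $d+2$ matrices lie in an algebra of dimension at most $d+2$. They are nonzero and have disjoint supports, hence they span this algebra.
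\end{proof}

\subsection{Three tools}

Let $K$ be a field of order $q=2^b$. A function on $K$ is \emph{balanced} if its values sum to zero. Let $Q$ be a nondegenerate quadratic form on $K^{2m}$ with polar form $\beta$. For balanced $f$ we have
\begin{equation}\label{eq:gauss}
\sum_{c\in K^{2m}}f\big(y+Q(c)+\beta(u,c)\big)=\pm q^mf\big(y+Q(u)\big),
\end{equation}
with sign $+$ if $Q$ is hyperbolic and $-$ if $Q$ is elliptic. Indeed, it suffices to check this for a non-trivial additive character $f$. There it follows from $Q(c)+\beta(u,c)=Q(c+u)+Q(u)$ and the value of the Gauss sum $\sum_cf(Q(c))$.

The second tool is a consequence of strong approximation \cite{Kne}, \cite[\S\S92, 102, 104]{OM}.

\begin{lemma}\label{lem:kneser}
Let $L$ be a free $\D$-module of rank at least five, with a positive definite symmetric bilinear form whose Gram matrix is invertible over $\D$. If $L\otimes\Q$ has an orthonormal basis, then so has $L$.
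\end{lemma}

Indeed, $L$ is unimodular at all odd primes, so it lies in the genus of the standard $\D$-lattice, and this genus is a single spinor genus. The form is isotropic over $\Q_2$, so the spinor genus is a single class \cite[104:5]{OM}.

The third tool is due to Barber, K\"uhn, Lo, and Osthus. We state it for regular graphs only.

\begin{thm}[{\cite[Theorem~1.2]{BKLO}}]\label{thm:BKLO}
For every regular graph $\Gamma$ of valency $\Delta>0$ there is an $\epsilon>0$ with the following property. Let $\Gamma'$ be a graph on $v$ vertices, $v$ sufficiently large, with minimum degree at least $(1-\epsilon)v$. If $\Delta$ divides all degrees of $\Gamma'$, and the number of edges of $\Gamma$ divides that of $\Gamma'$, then the edge set of $\Gamma'$ can be partitioned into copies of $\Gamma$.
\end{thm}

\section{A dyadic solution}\label{sec:dyadic}

In Sections~\ref{sec:dyadic}--\ref{sec:cliques} we assume that $(\ast)$ holds.

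\begin{prop}\label{prop:dyadic}
There is a vector matrix with zero diagonal and spectrum in $\Theta$ whose order is a power of two and whose entries generate the $\D$-module $\D^d$.
\end{prop}

\begin{proof}
Let $\varphi_i=(\theta_j(i))_j\in\R^{d+1}$. By $(\ast)$, the vectors $\one,\varphi_1,\dots,\varphi_d$ form a $\D$-basis of a subring $\cO$ of $\R^{d+1}$. The $d+1$ coordinate maps are all the homomorphisms $\cO\to\mathbb{C}$, so they are permuted by the Galois group. The weights $\sigma_j$ are rational, and the form $\xi\mapsto\sum_j\sigma_j\xi_j$ is rational on $\cO$ by \eqref{eq:moments}. Hence $\sigma_j$ has a constant value $\sigma_O$ on each Galois orbit $O$. Let $\cO_O$ be the projection of $\cO$ to the coordinates in $O$.

Choose $w$ such that $8w$ is a power of four and all $w\sigma_j$ are integers, and let
\[M=\cO\oplus\bigoplus_O\cO_O^{\,w\sigma_O-1}\subset\R^w.\]
This is a $\D$-lattice of rank $w$. The ring $\cO$ acts on it by diagonal matrices, in which coordinate $j$ occurs $w\sigma_j$ times. The standard inner product on $M$ is a sum of trace forms, so it is dyadic. Thus $M$ has odd index $D$ in its dual lattice $M^*$.

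We now use Zarhin's trick \cite{Zar}. By the four-square theorem there is an integral $4\times4$ matrix $R$ with $R^\top R=rI$ and $r\equiv-1\pmod D$. Let
\[L=\{(\xi,R\xi+\eta):\xi\in(M^*)^4,\ \eta\in M^4\}\subset\R^{8w}.\]
This is an $\cO$-module. Its inner products are dyadic, because $(1+r)M^*\subset M$. It is the image of $(M^*)^4\oplus M^4$ under a shear, so its determinant is a unit. The rational space $(M\otimes\Q)^8$ has an orthonormal basis, again by the four-square theorem. By Lemma~\ref{lem:kneser}, $L$ has an orthonormal basis. In this basis, multiplication by $\varphi_1,\dots,\varphi_d$ is given by a dyadic vector matrix $\Phi$ of order $8w$. It has spectrum in $\Theta$, and trace $8w\sum_j\sigma_j\theta_j=0$.

Suppose that the entries of $\Phi$ do not generate $\D^d$. Then there are an odd prime $p$ and integers $a_i$, not all divisible by $p$, such that $\varphi=p^{-1}\sum_ia_i\varphi_i$ maps $L$ into itself. Apply $\varphi$ to $(0,\eta)$, where $\eta$ is the identity element of one of the summands $\cO$ of $M^4$. This gives $\varphi\in\cO$, a contradiction.

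Finally, take $8w$ copies of $\Phi$. Use a Latin square to partition their rows into groups, each containing one row of every copy and one row with every index. Conjugate by the orthogonal matrix that acts on each group as a Hadamard matrix divided by $\sqrt{8w}$. Every new diagonal entry is the trace of $\Phi$ divided by $8w$, and so it is zero. The conjugating matrix is invertible over $\D$, so the entries still generate $\D^d$.
\end{proof}

\section{Flat seeds}\label{sec:seeds}

Let $K$ be any field of order $q=2^b\ge4$ for which all $q\tau_i$ are integers. Fix a function $N:K\to S$ that takes the value $s_i$ exactly $q\tau_i$ times. By \eqref{eq:moments}, $N$ is balanced. For $g\in K$, let $T_g$ be the permutation matrix of $y\mapsto y+g$.

We consider vector matrices indexed by $X\times K$. We call the elements of $X$ \emph{vertices} and the sets $\{x\}\times K$ \emph{fibres}. Two distinct vertices form an \emph{edge} if the block between their fibres is nonzero. Such a matrix is a \emph{seed} if
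\begin{itemize}
\item its \emph{order} $|X|$ is a power of two;
\item block $(x,x')$ has entries $f_{xx'}(y+y')$, where $f_{xx'}$ is balanced and $f_{xx}=0$;
\item it has spectrum in $q\Theta$ on the vectors that are balanced on every fibre.
\end{itemize}
We call $f_{xx'}$ the \emph{value} of the edge $xx'$. Put $\hat f(\chi)=\sum_yf(y)\chi(y)$. The last condition says that the matrix $(\hat f_{xx'}(\chi))$ has spectrum in $q\Theta$ for each non-trivial additive character $\chi$.

For $a\in K^*$ and $g\in K$, let $N_{a,g}(y)=N(ay+g)$; we call $a$ the \emph{multiplier}. A seed is \emph{$\lambda$-flat} if all its edge values have the form $\lambda^{-1}N_{a,g}$. We have $\sum_\chi\hat N(\chi)\hat N(\chi)^\top=q^2G$. Summing \eqref{eq:row} over the non-trivial characters therefore shows that the graph of a $\lambda$-flat seed is regular of valency $(q-1)\lambda^2$.

The aim of this section is to construct flat seeds. All our operations are direct sums and orthogonal changes of basis, so they preserve the spectrum.

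\subsection{Mixing pairs of edges}

\begin{lemma}\label{lem:pairs}
Let $C$ be a seed of order $w$, and choose some disjoint pairs of its edges. In the multiset of edge values, replace the values $f,f'$ of each chosen pair by $f+f'$ and $f-f'$, both with multiplicity $\frac12$, and discard zeros. Then there are a power of two $F$ and a seed in which the values at every vertex form, up to signs, this multiset with all values divided by $F$ and all multiplicities multiplied by $2F^2/w$. If no pairs are chosen, then $F$ can be any sufficiently large power of two.
\end{lemma}

\begin{proof}
We first place relabelled copies of $C\oplus C$ on a common set $Z$ of $2w$ \emph{positions}. One list of copies consists of the $2w(2w-1)$ images under the affine group of $\F_{2w}$. For a second list, split $Z$ into two copies of $\F_w$, each carrying one copy of $C$, and let each of the $w(w-1)$ affine maps act on both halves. Since $w-1$ and $2(2w-1)$ are coprime, we can repeat the two lists to obtain a family $(C_i)_{i\in\mathcal I}$ whose size is any given large power of two.

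In this family every position is occupied equally often by all vertices of $C$. Every pair $e$ of positions is occupied equally often (possibly never) by all edges of $C$. So for each $e$ and each chosen pair of edges, we can match the members that have the first edge at $e$ with those that have the second. Let $\Pi$ be the set of triples $\pi=(e,i,i')$ such that $i$ is matched with $i'$ at $e$, with one triple for each match.

Let $A$ be the $\F_2$-vector space with basis $\varepsilon_{i,x}$, $\eta_{\pi,x}$ ($i\in\mathcal I$, $\pi\in\Pi$, $x\in Z$). For $e=\{x,x'\}$, put $\delta_{i,e}=\varepsilon_{i,x}+\varepsilon_{i,x'}$. For $\pi=(e,i,i')$, let $\gamma_{\pi,x}$ be $0$ for one position $x\in e$, be $\delta_{i,e}+\delta_{i',e}$ for the other, and be $\eta_{\pi,x}$ for $x\notin e$. Take a copy of $C_i$ for each $(i,z,\alpha)\in\mathcal I\times\F_2^\Pi\times A$. Put its vertex at position $x$ in the \emph{group} with label
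\[\Big(x,\ \alpha+\varepsilon_{i,x}+\sum_\pi z_\pi\gamma_{\pi,x}\Big).\]
Each group consists of $F=|\mathcal I|\,2^{|\Pi|}$ vertices from different copies, one for each $(i,z)$.

For $e=\{x,x'\}$, the second components of the labels of one copy at $x$ and $x'$ have sum
\[\delta_{i,e}+\sum_\pi z_\pi(\gamma_{\pi,x}+\gamma_{\pi,x'}).\]
If $\pi$ belongs to a pair of positions other than $e$, then its term involves a basis vector $\eta$ that occurs in no other term. If $\pi=(e,i',i'')$, then its term is $z_\pi(\delta_{i',e}+\delta_{i'',e})$. Hence two different pairs $(i,z)$ and $(i',z')$ give the same sum if and only if $i$ and $i'$ are matched at $e$, and $z$ and $z'$ differ only in the corresponding coordinate. It follows that two groups are joined by no edge, by one unchosen edge, or by two disjoint edges that are copies of a chosen pair.

Conjugate the direct sum of all copies by the orthogonal matrix that acts on the vertices of each group as a Hadamard matrix divided by $\sqrt F$. A single edge with value $f$ becomes a complete bipartite graph with values $\pm f/F$. Two edges with values $f,f'$ give values $\pm(f+f')/F$ and $\pm(f-f')/F$. Each occurs $F/2$ times at every vertex, because distinct columns of a Hadamard matrix are orthogonal. Finally, each group contains every vertex of $C$ exactly $F/w$ times, which gives the stated multiplicities.
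\end{proof}

\subsection{Changing the values}

\begin{lemma}\label{lem:values}
There is a seed whose edge values are $\pm2^{-e}N_{a,g}$ for some integer $e$, with all pairs $(a,g)$ occurring equally often.
\end{lemma}

\begin{proof}
Let $W$ be the $\D$-module of balanced functions $K\to\D^d$. Let $\mathcal M$ be the $\D$-module generated by symbols $[f]$, $f\in W$, subject to $[0]=0$, $[-f]=[f]$, and $[2f]=4[f]$. It is free, with one basis element for each \emph{class} $\{\pm2^kf:k\in\Z\}$, $f\ne0$. So we can speak of nonnegative elements of $\mathcal M$ and of their supports. For a seed $C$ with values in $W$, let $\mu(C)$ be the sum of $[f]$ over the values of all edges. Call $\mu\in\mathcal M$ \emph{realizable} if $2^k\mu=\mu(C)$ for some such $C$ and some $k\in\Z$.

\emph{Step 1: scaling.} Suppose that $\mu=\sum_lc_l[f_l]$ is realizable, where the $c_l$ are positive and the $f_l$ are nonzero, not necessarily in different classes. We claim that there is a seed with values $\pm2^{-e}f_l$ whose multiplicities are the $c_l$ times a common power of two.

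Indeed, take a direct sum of sufficiently many copies of a seed that realizes $\mu$. Its edges can be divided into sets $E_l$, with values in the class of $f_l$, that contribute $2^kc_l[f_l]$ for a common $k$. Now take two copies of this seed, and pair each edge of a given set with its twin. Lemma~\ref{lem:pairs} then doubles the values on this set relative to all other values. It multiplies the contributions of all sets by the same power of two. The claim follows after finitely many repetitions.

\emph{Step 2: moves.} Let $\rho(f,f')=[f+f']+[f-f']-2[f]-2[f']$. Suppose that $\epsilon>0$ is dyadic and $\mu-\epsilon[f]-\epsilon[f']\ge0$. Then we call the passage from $\mu$ to $\mu+\frac\epsilon2\rho(f,f')$ a \emph{move}. By Step 1 and Lemma~\ref{lem:pairs}, moves preserve realizability. The inverse of a move is a move, because $\rho(f+f',f-f')=-2\rho(f,f')$.

We claim that nonnegative $\mu$ and $\nu$ are connected by moves if both supports generate $W$ and both have the same \emph{second moment}. By this we mean the image in $W\otimes W$ under $[f]\mapsto f\otimes f$.

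Modulo the elements $\rho(f,f')$, the map $f\mapsto[f]$ satisfies the parallelogram law. By the argument of Jordan and von Neumann \cite{JvN}, $\frac14([f+f']-[f-f'])$ is then biadditive. So the image of an element of $\mathcal M$ in this quotient depends only on its second moment. Hence $\nu-\mu$ is a $\D$-linear combination of finitely many $\rho(f,f')$. Let $Z_0$ be the set of classes that occur in these $\rho(f,f')$, in $\mu$, or in $\nu$.

A move with small $\epsilon$ keeps the support and adds the classes of $f\pm f'$ to it. As the support of $\mu$ generates $W$, a sequence of such moves takes $\mu$ to an element whose support contains $Z_0$. The same holds for $\nu$. Now apply both sequences, with smaller values of $\epsilon$ if necessary, to both $\mu$ and $\nu$. We obtain $\mu'$ and $\nu'$ with the same support $Z_1$, such that $\nu'-\mu'$ is a $\D$-linear combination of elements $\rho(f,f')$ that involve only classes in $Z_1$.

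On the line segment from $\mu'$ to $\nu'$, the coefficients of the classes in $Z_1$ are bounded away from zero. Divide the linear combination by a large power of two $2^k$, add its terms one at a time, and do this $2^k$ times. Each addition is a move or the inverse of a move. This proves the claim.

\emph{Step 3: the two ends.} Let $\Phi$ be as in Proposition~\ref{prop:dyadic}, with index set $X_0$. We define a seed $C$ whose vertices are the tuples $x=(x_\chi)$ of elements of $X_0$, indexed by the non-trivial characters of $K$. If $x$ and $x'$ differ only at $\chi$, then $f_{xx'}=\Phi(x_\chi,x'_\chi)\chi$; all other values are zero. The matrix $(\hat f_{xx'}(\chi))$ is a direct sum of copies of $q\Phi$, so $C$ is indeed a seed, of order $w$ say. Its values generate $W$. By \eqref{eq:row},
\[\sum_{\text{edges}}f(y)f(y')^\top=\tfrac w2(q\delta_{yy'}-1)G.\]

On the other hand, $\sum_{a,g}N_{a,g}(y)N_{a,g}(y')^\top=q(q\delta_{yy'}-1)G$, by \eqref{eq:moments} and the sharp $2$-transitivity of the affine group. Thus $\nu=\frac{w}{2q}\sum_{a,g}[N_{a,g}]$ has the same second moment as $\mu(C)$. The $\D$-span of the $N_{a,g}$ contains $\hat N(\chi')\chi$ for all non-trivial $\chi,\chi'$, and the $\hat N(\chi')$ generate $\D^d$ by Fourier inversion. So the support of $\nu$ generates $W$. By Step 2, $\nu$ is realizable, and Step 1 finishes the proof.
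\end{proof}

\subsection{Removing the signs}

We need a slightly more general notion than that of a seed. Consider a vector matrix on $X\times K$ in which each vertex is either \emph{ordinary} or \emph{special}. Its \emph{active space} consists of the vectors that are balanced on the ordinary fibres and constant on the special fibres. We call the matrix a \emph{piece} if it has spectrum in $q\Theta$ on the active space, vanishes on the orthogonal complement of that space, and has zero diagonal blocks at the ordinary vertices. Every seed is a piece without special vertices.

\begin{lemma}\label{lem:spread}
Consider a piece. Assign a weight $w_x=q^{m_x}$ to each vertex, with $w_x=1$ if $x$ is special. Then there is a piece with vertices $(x,u)$, $x\in X$, $u\in\prod_xK^{m_x}$, as follows. For $x\ne x'$, the block between $(x,u)$ and $(x',u')$ is zero unless $u$ and $u'$ agree outside the coordinates $x$ and $x'$. In that case it is $(w_xw_{x'})^{-1/2}$ times block $(x,x')$, with rows and columns translated by elements of $K$. The block between $(x,u)$ and $(x,u')$ is $\delta_{uu'}$ times block $(x,x)$.
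\end{lemma}

\begin{proof}
Take a copy of the piece for each $u$. On the copies of $x$, apply the block matrix $w_x^{-1/2}(T_{u_x\cdot u'_x})$ in coordinate $x$, and the identity in all other coordinates. By the orthogonality of characters, this transformation is orthogonal on the active space. Conjugating by it gives the stated blocks.
\end{proof}

\begin{prop}\label{prop:flat}
For every sufficiently large power of two $\lambda$ there is a $\lambda$-flat seed with a vertex, the \emph{root}, at which each multiplier occurs on exactly $\lambda^2$ edges.
\end{prop}

\begin{proof}
Apply Lemma~\ref{lem:pairs}, without pairs, to the seed of Lemma~\ref{lem:values}. For every sufficiently large power of two $\lambda_0$, we obtain a seed with values $\pm\lambda_0^{-1}N_{a,g}$ that is regular, of valency $\Delta$ say. Write the values in this form in such a way that all multipliers occur equally often at one fixed vertex.

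For each edge $e$, let $Q_e$ be a quadratic form on $K^2$ with polar form $\beta(c,c')=c_1c'_2+c_2c'_1$. Take $Q_e$ hyperbolic if $e$ has sign $+$, and elliptic otherwise. Put $Q_{e,x}=Q_e$ for one end $x$ of $e$, and $Q_{e,x}=0$ for the other end. Take a copy of the seed for each element of $\prod_eK^2$. On the copies of $x$, apply the block matrix
\[q^{-1}\big(T_{\beta(u,c)+Q_{e,x}(c)}\big)_{u,c\in K^2}\]
in each coordinate $e\ni x$, and the identity in the other coordinates. This is orthogonal on balanced vectors.

Consider the new blocks that arise from $e=xx'$. Each of the $2\Delta-2$ coordinates that is transformed at just one of $x,x'$ contributes a translation and a factor $q^{-1}$. By \eqref{eq:gauss}, coordinate $e$ contributes a translation, a factor $q^{-1}$, and the sign of $e$. So the new seed is $\lambda_0q^{2\Delta-1}$-flat, and multipliers are preserved.

Lemma~\ref{lem:spread} with equal weights multiplies this parameter by any power of $q$. Using $b$ consecutive powers of two for $\lambda_0$, we reach all sufficiently large $\lambda$. At a copy of the fixed vertex all multipliers still occur equally often, and the valency is $(q-1)\lambda^2$.
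\end{proof}

\section{Cliques}\label{sec:cliques}

Seeds do not act on the vectors that are constant on fibres. In this section we construct a piece that takes care of these. Choose $h=q^{2^j}$, with $j\ge1$ so large that there is an $h$-flat seed $C$ as in Proposition~\ref{prop:flat}. Let $H$ be the field of order $\lambda=h^M$, where $M$ is a large power of two.

Let $\Tr$ and $\Nm$ be the trace and norm from $H$ to $K$, and let $H_1$ be the kernel of $\Nm$. Since $[H:K]$ is a power of two, $\Nm$ is bijective on $K^*$, and so $H^*=K^*\times H_1$. By a \emph{line} we mean an affine $\F_h$-line in $H$ that does not contain $0$. The points of a line lie in distinct cosets of $K^*$.

\begin{lemma}\label{lem:lines}
If $M$ is large enough, then there is a family of lines such that every element of $H^*$ lies on exactly $h^2$ of them, and at most one coset of $K^*$ meets any two given members.
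\end{lemma}

\begin{proof}
For $g\in H\setminus\F_h$ and $0\le l<h(q-1)$, let $g_l=g^{h^l}$ and $L_l=g_l+\F_h$. Consider the equations
\[(g_l+c_1)(g_{l'}+c'_2)=a(g_l+c_2)(g_{l'}+c'_1),\]
where $a\in K^*$, and $c_1\ne c_2$ and $c_1'\ne c_2'$ are in $\F_h$. Such an equation is a polynomial identity in $g$ only if $l=l'$, $a=1$, $c_1=c_1'$, and $c_2=c_2'$. The number and the degrees of the other equations do not depend on $M$. So we can choose $g$ that satisfies none of them.

Choose $a_l\in K^*$ such that each element of $K^*$ occurs $h$ times, and take the lines $a_lzL_l$ with $z\in H_1$. Suppose that two cosets of $K^*$ meet both $a_lzL_l$ and $a_{l'}z'L_{l'}$. Taking the quotient of the two points on each line gives one of the above equations. Hence $l=l'$ and $z/z'\in K^*$, so $z=z'$.

The number of lines through $v\in H^*$ is the number of pairs $(l,c)$ with $\Nm(v)=\Nm(a_l)\Nm(g_l+c)$. As $g_l+c$ is conjugate to $g+c$, its norm does not depend on $l$. So each of the $h$ values of $c$ gives $h$ values of $l$.
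\end{proof}

\begin{prop}\label{prop:cliques}
There is a piece $D$ with the following properties.
\begin{itemize}
\item[(i)] The special vertices are partitioned into \emph{cliques} of size $\lambda$, and the number of cliques is a power of two.
\item[(ii)] Every block of $\lambda D$ is zero or has all its entries in $S$. The blocks within a clique, including the diagonal ones, are constant with entry $s_{d+1}$.
\item[(iii)] The characteristic vector of the fibres of a clique is an eigenvector for $q\theta_{d+1}$.
\item[(iv)] Ordinary vertices have degree $(q-1)\lambda^2$, and special vertices have degree $\lambda^2-1$.
\end{itemize}
\end{prop}

\begin{proof}
Take a copy $C_v$ of $C$ for each $v\in H_1$. We replace all their roots together by one clique with vertex set $H$. To do so, map a balanced function $\xi$ on the root fibre of $C_v$ to the function $(z,y)\mapsto\lambda^{-1/2}\xi(\Tr(vz))$ on $H\times K$. These maps are isometric. Their images are mutually orthogonal, and together with $\one$ they span the functions on $H\times K$ that are constant on fibres. Put the constant entry $\lambda^{-1}s_{d+1}$ on $(H\times K)^2$. Since $s_{d+1}=\theta_{d+1}$, we obtain a piece that satisfies (iii).

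Let $x$ be a neighbour of the root of $C_v$, joined to it by an edge with value $h^{-1}N_{a,g}$. Relabel the fibre of $x$ by $y\mapsto ay+g$. The entry between the fibre of $z\in H$ and $(x,y)$ is then
\[h^{-1}\lambda^{-1/2}N(\Tr(avz)+y).\]
We say that $x$ has \emph{type} $av$. Every element of $H^*$ is the type of exactly $h^2$ vertices. Assign these bijectively to the $h^2$ lines of Lemma~\ref{lem:lines} through that element. In this way each line $\{v_0+cv_1:c\in\F_h\}$ receives a \emph{stack} of $h$ vertices $x_c$ from different copies of $C$, where $x_c$ has type $v_0+cv_1$. No edge lies inside a stack. By Lemma~\ref{lem:lines}, at most one edge joins two stacks. Also at most one edge joins a stack to an ordinary vertex that is in no stack.

Let $Q$ be a hyperbolic quadratic form on the $K$-space $\F_h$, with polar form $\beta$. Transform each stack by $h^{-1/2}(T_{\beta(u,c)+Q(c)})_{u,c\in\F_h}$. For each $z\in H$ there is a $\zeta\in\F_h$ with $\Tr(cv_1z)=\beta(\zeta,c)$ for all $c$. By \eqref{eq:gauss}, the entry between the fibre of $z$ and point $y$ of the new vertex $u$ is
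\[h^{-1}\lambda^{-1/2}N\big(\Tr(v_0z)+Q(u+\zeta)+y\big).\]
Every nonzero block between ordinary vertices arises from a single edge of a single copy of $C$. It is therefore a block with entries in $h^{-1}S$, multiplied by $h^{-1/2}$ for each of its two vertices that is in a stack.

Now apply Lemma~\ref{lem:spread}, with weight $\lambda/h^2$ for the vertices in stacks and weight $\lambda/h$ for the other ordinary vertices. In the resulting piece $D$, all nonzero blocks have their entries in $\lambda^{-1}S$. This gives (i), (ii), and (iii).

Each edge of $C$ that avoids the root accounts for $(\lambda/h)^2$ neighbours of an ordinary vertex, where for a vertex in a stack we average over the members of the stack. A vertex in a stack also has $\lambda\cdot\lambda/h^2=(\lambda/h)^2$ special neighbours. So ordinary vertices have degree $(q-1)h^2(\lambda/h)^2$. A special vertex has $\lambda-1$ neighbours in its clique and $(\lambda-1)h^2\cdot\lambda/h^2$ ordinary neighbours. This proves (iv).
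\end{proof}

\section{Integrality is sufficient}\label{sec:main}

We can now assemble the pieces.

\begin{thm}\label{thm:main}
Let $\tau$ and $\sigma$ be positive vectors with $\sum_{i\le d}\tau_i<1$, and let $U$ be a real matrix satisfying \eqref{eq:U}. The following are equivalent.
\begin{itemize}
\item[(a)] For all sufficiently large powers $n$ of two, $P(n)$ is the eigenmatrix of a primitive association scheme.
\item[(b)] For all sufficiently large powers $n$ of two, the valencies, multiplicities, and intersection numbers of $P(n)$ are integers.
\item[(c)] The vectors $\tau$ and $\sigma$ are dyadic, and the $\D$-span of the columns of $U$ is closed under entrywise multiplication.
\end{itemize}
\end{thm}

\begin{proof}
Clearly (a) implies (b), and (b) implies (c) by Lemma~\ref{lem:feasible}. Assume (c). Fix $K$, of order $q=2^b$, as in Section~\ref{sec:seeds}, and let $D$ and $\lambda$ be as in Proposition~\ref{prop:cliques}. By Proposition~\ref{prop:flat} we can take $\lambda$ so large that $\lambda$-flat seeds exist over all fields of order $2^{b'}$ with $b\le b'<2b$.

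Let $n=\lambda m$, where $m=2^k$ is large. Choose $b'$ in the above range with $b'\equiv k\pmod b$, and let $q'=2^{b'}$. Let $C$ and $C'$ be $\lambda$-flat seeds over $K$ and $\F_{q'}$, respectively. The vertex set of the scheme will consist of $\lambda^2m$ \emph{cells}, each a copy of $\F_2^k$.

\emph{The functions on a cell.} The nonzero vectors of a $k$-dimensional $\F_2$-space can be partitioned by one subspace of dimension $b'$ and $r=(m-q')/(q-1)$ subspaces of dimension $b$; cf.\ \cite{Bu}. Indeed, if $k\ge2b$, write the space as $\F_{2^{k-b}}\times A$ with $A\subset\F_{2^{k-b}}$ of dimension $b$. Take the subspaces $\{(cx,x):x\in A\}$ for $c\in\F_{2^{k-b}}$, and continue with $\F_{2^{k-b}}\times0$.

Applied to the characters of a cell, this gives one additive surjection from the cell to $\F_{q'}$, and $r$ additive surjections to $K$. The space of functions on the cell is the orthogonal direct sum of the constants and the $r+1$ spaces of balanced functions pulled back along these maps.

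\emph{Decomposing the complete graph on the cells.} Let $D^+$ be a direct sum of copies of $D$ and of $C'$ that has $p$ special vertices and $p$ vertices in copies of $C'$, where $p$ is a power of two. It can be chosen depending only on $b'$. Identify the cells with $\{1,\dots,p\}\times\Z_\ell$, where $\ell=\lambda^2m/p$.

Embed the graph of $D^+$ in the set of cells as follows. The $j$-th special vertex and the $j$-th vertex of the copies of $C'$ get first coordinate $j$, and all other vertices get first coordinate $1$. The second coordinates are chosen such that their differences, over all ordered pairs of distinct vertices, are distinct and nonzero. This is possible because $\ell$ is large. The $\ell$ translates of this embedding are edge-disjoint. In them, each cell $x$ occurs once as a special vertex, once as a vertex of $C'$, and a bounded number $r_x$ of times as an ordinary vertex of $D$.

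Remove these translates from the complete graph on the cells. In the remaining graph, $x$ has degree
\[\lambda^2m-1-(\lambda^2-1)-(q'-1)\lambda^2-r_x(q-1)\lambda^2=(r-r_x)(q-1)\lambda^2.\]
Moreover, $\sum_x(r-r_x)$ is a multiple of $\ell$. The order of $C$ is a power of two, so it divides $\ell$ when $m$ is large. Only a bounded number of edges was removed at each cell. By Theorem~\ref{thm:BKLO}, the remaining graph decomposes into copies of the graph of $C$, and $x$ lies in exactly $r-r_x$ of them.

\emph{The matrix $\Phi$.} Each cell now occurs exactly $r$ times as an ordinary vertex of a copy of $C$ or $D$. Give these occurrences the $r$ different surjections to $K$. Give the occurrence in $C'$ the surjection to $\F_{q'}$. For the special occurrence take any additive surjection to $K$. Pull back each placed copy of $\lambda C$, $\lambda C'$, or $\lambda D$ along these maps, and let $\Phi$ be the sum of the results. This is a vector matrix of order $\lambda^2m^2=n^2$.

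Every pair of distinct cells is covered by exactly one edge, so the corresponding block of $\Phi$ has its entries in $S$. Within a cell only the special occurrence contributes, and it gives the constant entry $s_{d+1}$. The pullbacks of the active spaces are mutually orthogonal and span the whole space. Pulling back multiplies eigenvalues by $m/q$, or by $m/q'$ in the case of $C'$. So $\Phi$ has spectrum in $\lambda m\Theta=n\Theta$. The cliques partition the cells, so $\one$ is an eigenvector for $n\theta_{d+1}$ by Proposition~\ref{prop:cliques}(iii).

By Lemma~\ref{lem:reduction}, $P(n)$ is the eigenmatrix of an association scheme. Its non-trivial valencies are of order $n^2$, and the entries of its principal part are $O(n)$. So for large $n$ all non-trivial relations are connected.
\end{proof}

\begin{cor}\label{cor:dense}
Let $d\ge5$, and let $O$ be a real orthogonal $d\times d$ matrix with row sums one. Then there is a sequence of primitive $(d+1)$-class association schemes, on $v\to\infty$ vertices, such that $k_i/v\to1/d$ and $P_{ji}/\sqrt v\to O_{ji}-1/d$ for $1\le i,j\le d$.
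\end{cor}

\begin{proof}
By Example~\ref{ex:orth} and Theorem~\ref{thm:main}, it suffices to show that the dyadic matrices are dense in the group of orthogonal matrices that fix $\one$. They include the reflections in $e_1+e_2-e_3-e_4$ and $e_1-e_2-e_3+e_5$. The product of these is a rotation over an angle $\alpha$ with $2\cos\alpha=-7/4$, so it has infinite order. Hence the closure is a Lie group of positive dimension. It contains the permutation matrices, which act irreducibly on the Lie algebra $\bigwedge^2(\one^\perp)$ and which include reflections. So it is the whole group.
\end{proof}

\section{Fusions and table algebras}\label{sec:fusions}

Call a real matrix $P'$, indexed by $0,\dots,d$, a \emph{formal eigenmatrix} if
\begin{itemize}
\item its first column is $\one$, and its first row $k=(1,k_1,\dots,k_d)$ is positive and rational;
\item $P'^\top\diag(m)P'=v\diag(k)$, where $v=\sum_ik_i$ and $m=(1,m_1,\dots,m_d)$ is positive and rational;
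\item the rational span of its columns is closed under entrywise multiplication.
\end{itemize}
This includes the eigenmatrices of all symmetric association schemes, and of all real standard table algebras with rational structure constants and multiplicities. No integrality, Krein condition, or absolute bound is assumed. Fusions of $P'$ are defined by the Bannai--Muzychuk criterion.

\begin{thm}\label{thm:table}
For every formal eigenmatrix $P'$ with $d$ classes there is a primitive $(d+3)$-class association scheme whose eigenmatrix satisfies
\[P_{ji}=xP'_{ji}+x'k_i\qquad(1\le i,j\le d)\]
for some constants $x>0$ and $x'$. A partition of $\{1,\dots,d\}$ is a fusion of $P'$ if and only if it defines a fusion of this scheme, with the last three relations left unfused.
\end{thm}

\begin{proof}
For a probability vector $p$, write $G(p)=\diag(p)-pp^\top$. Let $p_i=k_i/(v-1)$ and $q_j=m_j/(v-1)$, and let $y'_j=(P'_{ji}+p_i)_{i=1}^d$ for $1\le j\le d$. By the orthogonality relations, each $y'_j$ has coordinate sum zero, $\sum_jq_jy'_j=0$, and $\sum_jq_jy'_jy_j'^\top=vG(p)$.

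We first add one class to make $p$ dyadic. Choose a dyadic $a\in(0,1)$ such that $ap$ is dyadic. Choose a large integer $g$, and define $b\in(0,1)$ by $g^2(1-b)=v(1-a)$. Put $p^+=(ap,1-a)$, $q^+=(bq,1-b)$, $z=(p,-1)$, and
\[y_j=(y'_j,0)+g(1-b)z\quad(j\le d),\qquad y_{d+1}=-gbz.\]
We have $G(p^+)=a(G(p)\oplus0)+a(1-a)zz^\top$. It follows that $\sum_jq_j^+y_j=0$ and $\sum_jq^+_jy_jy_j^\top=\rho\,G(p^+)$, where $\rho=bv/a$.

Let $y^{(i)}=(y_j(i))_j$ for $i\le d+1$. The rational span of $\one$ and the $y^{(i)}$ consists of the rational combinations of the columns of $P'$, restricted to rows $1,\dots,d$ and extended by an arbitrary rational number. So it is closed under entrywise multiplication. Hence there is a positive integer $c$ such that the $\D$-span of $\one$ and the $cy^{(i)}$ is closed as well.

Let $U$ be the matrix of order $d+2$ with rows $(cy_j,1)$ for $j\le d+1$, and last row $(p^+,0)$. Let $\sigma=(\beta q^+,\alpha)$ and $\tau=(\alpha p^+,\beta)$, where $\alpha=c^2\rho\beta$. Here we choose $\beta>0$ dyadic such that $\beta q^+$ and $\alpha$ are dyadic and $\alpha+\beta<1$. Then \eqref{eq:U} holds. The $\D$-span of the columns of $U$ is spanned by the last unit vector, its complement, and the vectors $(cy^{(i)},0)$, so it is closed under multiplication.

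Theorem~\ref{thm:main} now gives the scheme, with $x=nc$. Rows $1,\dots,d$ of its eigenmatrix agree in the last three columns. In these columns, the last three rows differ from rows $1,\dots,d$ and from each other. Thus adding columns within $\{1,\dots,d\}$ leaves exactly three more distinct rows in the principal part of $P$ than in that of $P'$. The last statement follows from the Bannai--Muzychuk criterion.
\end{proof}

The fusing-relations graph of \cite{DKX} has the non-trivial relations as vertices and the pairs that fuse as edges.

\begin{cor}
The fusing-relations graph of any formal eigenmatrix is an induced subgraph of the fusing-relations graph of a primitive association scheme.
\end{cor}

For instance, the paths that arise in \cite[Example~3]{DKX} from wreath products also occur as induced subgraphs for primitive schemes. It was suggested in \cite[Section~8]{DKX} that results on fusions may carry over to table algebras. Theorem~\ref{thm:table} gives a general reason for this. If a configuration of fusing and non-fusing sets of relations can occur in a formal eigenmatrix, then it occurs in a primitive scheme.

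\section{Final remarks and problems}\label{sec:final}

Our proof gives no useful bound on the smallest admissible $n$, and the schemes are very large. It would be interesting to know how this bound depends on $U$.

The matrix $P(n)$ also makes sense for negative $n$, where the last relation is of negative Latin square type. Does Theorem~\ref{thm:main} hold for $n=-2^k$? Sections~\ref{sec:dyadic} and~\ref{sec:seeds} apply to $-\Theta$ as well, but the cliques of Section~\ref{sec:cliques} then have the wrong eigenvalue. A positive answer would solve the problem in \cite[Section~6]{DKX2} of finding schemes with many classes in which all relations but two are of negative Latin square type. One may also ask for a version of the theorem in which $n$ is not a power of two.

Finally, every strongly regular relation in our schemes is of Latin square type, by \cite[Lemma~2.4]{DKX}. So they give no new counterexamples to Ivanov's conjecture, that a scheme in which all relations are strongly regular is amorphic. In the pseudocyclic case, the eigenmatrix of such a scheme is described by a symmetric design \cite{IM}. Which symmetric designs occur in this way?

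\begin{thebibliography}{99}
\bibitem{BBIT} E.~Bannai, E.~Bannai, T.~Ito, R.~Tanaka, \emph{Algebraic Combinatorics}, De Gruyter, 2021.
\bibitem{BKLO} B.~Barber, D.~K\"uhn, A.~Lo, D.~Osthus, Edge-decompositions of graphs with high minimum degree, Adv. Math. 288 (2016) 337--385.
\bibitem{Bu} T.~Bu, Partitions of a vector space, Discrete Math. 31 (1980) 79--83.
\bibitem{vD} E.R.~van Dam, Strongly regular decompositions of the complete graph, J. Algebraic Combin. 17 (2003) 181--201.
\bibitem{DKX} E.R.~van Dam, J.H.~Koolen, Y.~Xiong, Characterizations of amorphic schemes and fusions of pairs, arXiv:2404.00567.
\bibitem{DKX2} E.R.~van Dam, J.H.~Koolen, Y.~Xiong, Almost amorphic association schemes, arXiv:2604.06538.
\bibitem{vDM} E.R.~van Dam, M.~Muzychuk, Some implications on amorphic association schemes, J. Combin. Theory Ser. A 117 (2010) 111--127.
\bibitem{FWX} T.~Feng, F.~Wu, Q.~Xiang, Pseudocyclic and non-amorphic fusion schemes of the cyclotomic association schemes, arXiv:1012.2181.
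\bibitem{FDF} D.G.~Fon-Der-Flaass, New prolific constructions of strongly regular graphs, Adv. Geom. 2 (2002) 301--306.
\bibitem{GIK} Ja.Ju.~Gol'fand, A.V.~Ivanov, M.~Klin, Amorphic cellular rings, in: \emph{Investigations in Algebraic Theory of Combinatorial Objects}, Kluwer, 1994, pp.~167--186.
\bibitem{IM} T.~Ikuta, A.~Munemasa, Pseudocyclic association schemes and strongly regular graphs, arXiv:0808.3676.
\bibitem{IMY} T.~Ito, A.~Munemasa, M.~Yamada, Amorphous association schemes over the Galois rings of characteristic 4, European J. Combin. 12 (1991) 513--526.
\bibitem{JvN} P.~Jordan, J.~von Neumann, On inner products in linear, metric spaces, Ann. of Math. 36 (1935) 719--723.
\bibitem{Kne} M.~Kneser, Klassenzahlen definiter quadratischer Formen, Arch. Math. 8 (1957) 241--250.
\bibitem{Muz} M.~Muzychuk, A generalization of Wallis--Fon-Der-Flaass construction of strongly regular graphs, J. Algebraic Combin. 25 (2007) 169--187.
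\bibitem{OM} O.T.~O'Meara, \emph{Introduction to Quadratic Forms}, Springer, 1963.
\bibitem{Seb} J.~Seberry Wallis, On the existence of Hadamard matrices, J. Combin. Theory Ser. A 21 (1976) 188--195.
\bibitem{Wal} W.D.~Wallis, Construction of strongly regular graphs using affine designs, Bull. Austral. Math. Soc. 4 (1971) 41--49.
\bibitem{WWF} Y.~Wei, J.~Wang, F.-W.~Fu, Association schemes arising from non-weakly regular bent functions, arXiv:2404.05251.
\bibitem{Wilson} R.M.~Wilson, Decompositions of complete graphs into subgraphs isomorphic to a given graph, Congr. Numer. 15 (1976) 647--659.
\bibitem{X} Y.~Xiong, Characterizations of amorphic association schemes in terms of fusing triples, arXiv:2604.27360.
\bibitem{Zar} Yu.G.~Zarhin, A remark on endomorphisms of abelian varieties over function fields of finite characteristic, Math. USSR-Izv. 8 (1974) 477--480.
\end{thebibliography}
\end{document}
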